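\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathcal{E}}
\begin{document}

\title{The instability of $AdS$ black holes with lattices as an exact criterion for the metal/insulator transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study analytically the charge density wave instability of AdS black holes with homogeneous lattices. We prove that a family of charged Q-lattice black holes with a zero temperature limit ends either on the $AdS_2\times R^2$ metal or on a logarithmically running insulator, whose geometry we determine. The instability distinguishes the two exactly. As $T\to0$, the largest unstable wave number stays bounded in every metal, while in every insulator it grows as $\kappa k_q\ln(\mu/T)$. Here $k_q$ is the lattice wave number and $\kappa$ is a constant given in closed form. For a heavy dilaton, the low temperature instability occurs if and only if the background is insulating. We also show that linear axions do not always suppress the instability: the critical temperature eventually grows at least linearly with their strength.
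\end{abstract}

\noindent{\bf Keywords:} gauge/gravity duality, holographic lattice, charge density wave, metal/insulator transition

\section{Introduction}

Black holes in Anti-de Sitter (AdS) space give a calculable description of strongly coupled matter at finite density \cite{HLS}, and their instabilities describe its ordered phases. The condensation of a charged scalar produces a superconductor \cite{Gubser,HHH}. The condensation of a mode with non-zero wave number produces a charge density wave (CDW) \cite{DGcdw,LNWXZ}. On the AdS-Reissner-Nordstr\"om (AdS-RN) black hole, the unstable CDW modes fill a dome in the plane of wave number and temperature.

To obtain a finite conductivity one must also break translations explicitly. Homogeneous lattices, such as linear axions \cite{AW}, helices \cite{DH} and Q-lattices \cite{DGq}, do so while keeping the background equations ordinary. The last two exhibit metal/insulator transitions. Insulating ground states are known explicitly for exponential couplings \cite{DGnovel,Gout}. For the original Q-lattice, whose potential is quadratic, numerical solutions show a vanishing entropy but no power law \cite{DGq,LLNWX}. To our knowledge this ground state has not been identified.

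Modulated instabilities of homogeneous lattices were studied numerically in \cite{AK,CLR,LW}, and there is further numerical work on inhomogeneous lattices \cite{AK2,LLLNW}. Our starting point is the work of Ling and Wu \cite{LW}. They reported that axions always suppress the CDW instability. On the Q-lattice they found that the height $T_{max}$ of the dome has a minimum close to the metal/insulator transition, and they proposed using the instability to characterize that transition. This characterization is approximate, and the transition itself was located from the slope of the conductivity at $T/\mu=0.001$.

In this paper we obtain an exact characterization, which uses the width of the unstable region. Let $k_+(T)$ be the supremum of the unstable wave numbers at temperature $T$. For every family of Q-lattice black holes that has a zero temperature limit, in the sense of Section 4, we prove
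\begin{equation}\label{main}
\lim_{T\to0}\frac{k_+(T)}{k_q\ln(\mu/T)}=
\begin{cases}0,&\text{metal},\\ \kappa,&\text{insulator}.\end{cases}
\end{equation}
The constant $\kappa$ depends only on two couplings of the CDW sector, and $\kappa\approx1.906$ in the model of \cite{LW}. The proof does not assume a weak lattice or an infrared ansatz, and it determines the insulating ground state along the way. We also show that the suppression by axions is reversed when they are strong.

In Section 2 we reduce the instability to the sign of an energy functional. Section 3 treats axion fields. In Section 4 we classify the zero temperature limits of the Q-lattice, and in Section 5 we prove (\ref{main}). Section 6 discusses the results and their limitations.

\section{The holographic setup}

We use the model of \cite{DGcdw,LW}, with unit AdS radius and $16\pi G=1$:
\begin{equation}
\mathcal L=R+6-\frac12(\nabla\Phi)^2-\frac{m^2}2\Phi^2-\frac14\Big(1+\frac n2\Phi^2\Big)F^2-\frac14G^2-\frac{g}{2\sqrt2}\,\Phi\,FG+\mathcal L_{\rm lattice},
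\end{equation}
where $F=dA$ and $G=dB$. We assume
\begin{equation}\label{coup}
m^2>-\tfrac94,\qquad g\ge0,\qquad n>\max(g,\tfrac12).
\end{equation}
The parameters $\beta=-94$ and $\gamma=16.4$ of \cite{LW} correspond to
\begin{equation}\label{LWc}
m^2=-2,\qquad n=\frac{47}{12},\qquad g=\frac{16.4}{\sqrt{24}} .
\end{equation}
That paper takes the AdS radius to be $1/2$. Its values of $T/\mu$ are therefore twice ours, while ratios of wave numbers to $\mu$ are the same.

All our backgrounds have $\Phi=B=0$ and
\begin{equation}\label{metric}
ds^2=-Udt^2+\frac{dr^2}{U}+Xdx^2+Ydy^2,\qquad A_t'=\frac{\rho}{S},\qquad S=\sqrt{XY}.
\end{equation}
The horizon is at $r=0$, where $U=A_t=0$ and $U'=4\pi T$. A subscript $h$ denotes a horizon value. At infinity $U,X,Y\sim r^2$ and $A_t\to\mu>0$. We write
\begin{equation}
P=US,\qquad q=\rho/\sqrt2,\qquad \E=q^2/S^2 .
\end{equation}

The action is even under $(\Phi,B)\to-(\Phi,B)$, so these two fields decouple from all other linear perturbations. Set $\delta\Phi=\phi(t,r)\cos kx$. The equation of motion of $B$ is solved by a potential $\chi(t,r)$:
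\begin{equation}
G_{rt}=\frac{k\chi-gq\phi}{S}\cos kx,\qquad G_{tx}=\frac{UX}{S}\chi'\sin kx,\qquad G_{rx}=\frac{X}{US}\,\partial_t\chi\,\sin kx .
\end{equation}
The dilaton equation and the identity $dG=0$ then become
\begin{equation}
\frac SU\,\partial_t^2\phi=-\frac12\frac{\delta H}{\delta\phi},\qquad \frac X{US}\,\partial_t^2\chi=-\frac12\frac{\delta H}{\delta\chi},
\end{equation}
where
\begin{equation}\label{H}
H=\int_0^\infty dr\left[P\phi'^2+S\Big(\frac{k^2}X+m^2-n\E\Big)\phi^2+\frac{UX}{S}\chi'^2+\frac{(k\chi-gq\phi)^2}{S}\right].
\end{equation}
Absence of sources means that $\phi=o(r^{-3/2})$ and $G_{tx}\to0$ at infinity. The second condition is the natural boundary condition of $H$, so trial functions $\chi$ are unrestricted there. Since $U$ has a simple zero, a regular trial function can be cut off near the horizon at arbitrarily small cost. The system is self-adjoint. Hence it has exponentially growing solutions at wave number $k$ if and only if $H$ takes a negative value.

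Consider a region in which $U=r^2/\ell^2$ and $S,X,\E$ are constant, and let $p=k^2\ell^2/X$. Take
\begin{equation}\label{trial}
\phi=r^{-1/2}\eta(\ln r),\qquad k\chi=\frac{4p}{1+4p}\,gq\phi ,
\end{equation}
with $\eta$ of compact support. By making $\eta$ wide we can bring $\int r^2\phi'^2dr/\int\phi^2dr$ arbitrarily close to $1/4$. Then $\ell^2H/(S\int\phi^2dr)$ approaches
\begin{equation}\label{Gamma}
\Gamma(p)=p+\frac14+m^2\ell^2+\E\ell^2\Big(\frac{g^2}{1+4p}-n\Big).
\end{equation}
On AdS-RN, the condition $\Gamma<0$ reproduces the violation of the $AdS_2$ Breitenlohner--Freedman (BF) bound found in \cite{DGcdw}. No derivative of the background appears in (\ref{H}). We therefore have the following \emph{throat criterion}: if $\Gamma(p)<0$, any background that agrees with this geometry to sufficient relative accuracy, over a sufficiently long but fixed interval of $\ln r$, is unstable.

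\section{The instability of black holes with strong axion fields}

In this section we use the couplings (\ref{LWc}) and take $\mathcal L_{\rm lattice}=-\frac12\sum_{a=1}^2(\nabla\xi_a)^2$, with $\xi_1=\alpha x$ and $\xi_2=\alpha y$. In terms of $z=r_0/(r+r_0)$, the background is \cite{AW}
\begin{equation}
X=Y=\frac{r_0^2}{z^2},\qquad U=\frac{r_0^2}{z^2}\left[1-z^3-\frac{\alpha^2}{2r_0^2}(z^2-z^3)-\frac{\mu^2}{4r_0^2}(z^3-z^4)\right],
\end{equation}
with $\rho=\mu r_0$ and $4\pi Tr_0=3r_0^2-\alpha^2/2-\mu^2/4$.

Let $\omega^2=1+\alpha^2/\mu^2$. At $T=0$ the throat has $\ell^2=(2-\omega^{-2})/6$ and $\E\ell^2=\omega^{-2}$. Minimizing (\ref{Gamma}) over $p\ge0$ gives
\begin{equation}
\min\Gamma=-\frac{2\omega^2-3g\omega+3n-1}{3\omega^2}\qquad(\omega\le2g).
\end{equation}
For $\omega>2g$ the minimum is at $p=0$, and it is less than $-\frac5{12}+\frac14<0$. The throat thus respects the BF bound exactly when $|4\omega-3g|\le\sqrt{9g^2-24n+8}$, that is, for
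\begin{equation}
1.18\lesssim\alpha/\mu\lesssim3.33 .
\end{equation}
Weak axions remove the infrared instability, in line with \cite{LW}, but stronger axions restore it.

To bound the critical temperature, insert $\phi=z^3$ and $k\chi=gq/4$ into (\ref{H}). The integrals are elementary:
\begin{equation}
\frac H{r_0}=\frac56r_0^2-\frac3{20}\alpha^2+\frac{9g^2-16n-12}{224}\,\mu^2+\frac{k^2}5 .
\end{equation}
The coefficient of $\mu^2$ is $0.1169\ldots<5/42$. Hence the black hole with $r_0^2=9\alpha^2/50-\mu^2/7$ is unstable at small $k$. Its temperature obeys $4\pi Tr_0=\alpha^2/25-19\mu^2/28$, and $r_0\le3\alpha/\sqrt{50}$. The highest unstable temperature therefore satisfies
\begin{equation}\label{axion}
\frac{T_{max}}{\mu}\ \ge\ \frac{\sqrt2}{60\pi}\Big(\frac\alpha\mu-\frac{17\mu}{\alpha}\Big),\qquad \alpha>\sqrt{17}\,\mu .
\end{equation}
At $\alpha=5\mu$ this gives $T_{max}/\mu\ge0.024$ in the units of \cite{LW}. That is more than three times the value $0.0068$ reported there for AdS-RN, and the bound diverges with $\alpha/\mu$. So the suppression does not hold for all $\alpha$. The mechanism is the growth of the $AdS_2$ radius, which is known to favour scalar condensation in axion models of superconductors \cite{AG,KKP}.

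\section{The zero temperature limit of black holes with Q-lattice}

We now take $\mathcal L_{\rm lattice}=-|\nabla\Psi|^2+M|\Psi|^2$ with $0<M\le9/4$. The value in \cite{LW} is $M=2$. The lattice is $\Psi=e^{ik_qx}\psi(r)$, with $k_q>0$ and source $\lambda\neq0$. Define
\begin{equation}
W=6+M\psi^2,\qquad K=k_q^2/X,\qquad J=SK=k_q^2\sqrt{Y/X}.
\end{equation}
The field equations \cite{DGq} can be arranged as
\begin{align}
(SU')'&=S(W+\E),\label{e1}\\
(US')'&=S(W-\E)-J\psi^2,\label{e2}\\
(PJ'/J)'&=J\psi^2,\label{e3}\\
(P\psi')'&=(J-MS)\psi,\label{e4}\\
(\sqrt S)''/\sqrt S&=-\tfrac14(J'/J)^2-\tfrac12\psi'^2 .\label{e5}
\end{align}
The DC conductivity of the current dual to $A$, along $x$, is given by Eq.~(3.7) of \cite{DGdc}:
\begin{equation}\label{sigma}
\sigma_{DC}=\frac{J_h}{k_q^2}+\frac{\rho^2}{2k_q^2S_h\psi_h^2}.
\end{equation}

Consider a family, or a sequence, of regular black holes with fixed $(\mu,\lambda,k_q)$ and $T\to0$. We say that it \emph{has a zero temperature limit} if the following two conditions hold.
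\begin{itemize}
\item[(i)] The functions $U/r^2$, $X/r^2$, $Y/r^2$ and $\psi$ converge to those of a solution with the same boundary data and non-zero charge density. The convergence is uniform away from $r=0$, and locally $C^1$.
\item[(ii)] The horizon area $S_h$ tends to $S_0$, the value of $S$ as $r\to0$ in the limiting solution.
\end{itemize}
Nothing is assumed about the form of the infrared geometry. Condition (ii) is automatic when $S_0=0$, because $S$ is monotonic.

We use the variables
\begin{equation}
N=\ln(\mu/r),\qquad L=\ln(\mu/T),\qquad \bar N=\min(N,L).
\end{equation}
A subscript $N$ denotes a derivative. The symbol $o(1)$ denotes a quantity that is smaller than any given $\epsilon$ once $N>N_1(\epsilon)$ and $T<T_1(\epsilon)$, and $a\simeq b$ means $a=b(1+o(1))$. Positive constants $c$ and $C$ are independent of $r$, $T$ and $k$, and $a\asymp b$ means $cb\le a\le Cb$.

\begin{theorem}\label{T1}
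A family with a zero temperature limit is of one of two types.

{\bf Metal} ($S_0>0$). Here $\psi=o(1)$, $\E\simeq6$ and $\sigma_{DC}\to\infty$. The function $X$ stays bounded, uniformly in $T$, on bounded intervals of $r$. The limiting solution ends on $AdS_2\times R^2$, with $\ell^2=1/6$ and $X\to X_0$, where
\begin{equation}\label{X0}
\mu^2/12<X_0\le k_q^2/M .
\end{equation}

{\bf Insulator} ($S_0=0$). All the way down to the horizon,
\begin{equation}\label{ins}
\psi^2\simeq2\bar N,\qquad X\simeq\frac{2k_q^2}{3M}\bar N,\qquad Y\simeq\frac{3\rho^2}{8k_q^2\bar N^2},\qquad U\simeq4\pi Tr+2M\bar Nr^2 ,
\end{equation}
and $\E\simeq W$. The entropy density and the conductivity vanish as
\begin{equation}\label{ssig}
4\pi S_h\simeq\frac{2\pi\rho}{\sqrt{M\ln(\mu/T)}},\qquad \sigma_{DC}\simeq\frac{\rho}{2k_q^2}\sqrt{\frac{M}{\ln(\mu/T)}} .
\end{equation}
\end{theorem}

In particular, (\ref{X0}) shows that a lattice with $k_q\le\mu\sqrt{M/12}$ is insulating at every amplitude $\lambda\ne0$. We first derive estimates that hold for all the black holes, and then treat the two cases.

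\paragraph{General estimates.}
Define
\begin{equation}
h=\frac{rS'}{2S},\qquad j=\frac{rJ'}{2J},\qquad D=j^2+\frac12\psi_N^2,\qquad \theta=\frac{4\pi TS_h}{rSW}.
\end{equation}
By (\ref{e5}), $\sqrt S$ is concave, and it is asymptotic to $r$. Hence $S$ increases, $\sqrt S\ge\sqrt{S_h}+r$, and $0<h<1$. By (\ref{e3}), $J$ increases to $k_q^2$. Eqs.~(\ref{e5}) and (\ref{e2}) can be rewritten as
\begin{align}
h_N&=D-h(1-h),\label{hN}\\
W-\E-K\psi^2&=2h\,U'/r+2(h^2-D)\,U/r^2 .\label{con}
\end{align}

Integrating (\ref{hN}) gives $\int_N^{N+s}D\,dN\le1+s/4$. By the Cauchy--Schwarz inequality, $\psi$ and $\ln J$ change by at most $s+2$ over this interval. So for $r'=re^{-s}$ with $s\ge0$,
\begin{equation}\label{slow}
e^{-2s}\le\frac{S(r')}{S(r)}\le1,\qquad e^{-s-2}\le\frac{J(r')}{J(r)}\le1,\qquad \frac{c}{(1+s)^{2}}\le\frac{W(r')}{W(r)}\le C(1+s)^2 .
\end{equation}
In particular, $\int_0^rSW\,dr'\asymp rSW$.

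Next we integrate (\ref{e2})--(\ref{e4}) from the horizon:
\begin{equation}\label{int}
\frac{2hP}r=\int_0^r\big[S(W-\E)-J\psi^2\big]dr',\qquad \frac{2jP}r=\int_0^rJ\psi^2dr',\qquad P\psi'=\int_0^r(J-MS)\psi\,dr' .
\end{equation}
Since $h>0$, we have $\int_0^r(S\E+J\psi^2)\,dr'\le\int_0^rSW\,dr'$. The function $S\E$ is decreasing, so this gives $\E\le CW$. The sum of (\ref{e1}) and (\ref{e2}) is
\begin{equation}\label{PP}
P''=2SW-J\psi^2,\qquad P(0)=0,\qquad P'(0)=4\pi TS_h .
\end{equation}
Thus $P'-P'(0)$ lies between $\int_0^rSW\,dr'$ and twice that integral. Using $SU'\le P'$, we find
\begin{equation}\label{est1}
\E\le CW,\qquad P\asymp r^2SW(1+\theta),\qquad 0<U'\le CrW(1+\theta).
\end{equation}
Substituting into (\ref{int}) gives
\begin{equation}\label{est2}
h\le\frac C{1+\theta},\qquad j\le\frac{CK}{1+\theta},\qquad |\psi_N|\le\frac{C(1+K)}{\sqrt W(1+\theta)} .
\end{equation}

The quantity $\theta$ measures the effect of the temperature, and it satisfies $\theta\le Ce^{N-L}$. It diverges at the horizon, so there is a point $N_*$ with $\theta=1$. By (\ref{slow}),
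\begin{equation}\label{theta}
\theta(N_*+s)\ge c\,e^s/(1+s)^2 .
\end{equation}
The bound on $h$ then gives $S(N_*)\asymp S_h$, and $\theta(N_*)=1$ becomes $e^{N_*-L}\asymp W(N_*)$. Using (\ref{slow}) once more,
\begin{equation}\label{Nstar}
N_*\le L+C\ln W(L),\qquad \int_L^\infty\frac{dN}{1+\theta}\le C\ln W(L),
\end{equation}
where $W(L)$ is the value of $W$ at $N=L$.

\paragraph{The case $S_0=0$.}
Monotonicity gives $S=o(1)$. Hence $W\ge c\E\to\infty$ and $|\psi|\to\infty$. Since $\psi$ changes by at most $3$ over a unit interval of $N$, it follows that $\int_0^rJ\psi^2dr'\ge c\,rJW$. Comparison with (\ref{int}) shows that $K\le C$, and that $j\asymp K$ for $N\le L$. Then (\ref{est2}) gives
\begin{equation}\label{psi2}
|(\psi^2)_N|\le C/(1+\theta),\qquad (\ln W)_N=o(1).
\end{equation}

We first show that $K=o(1)$ for $N\le L$. Put $\zeta=JSW/\rho^2$, so that
\[
K=2\zeta\E/W,\qquad (\ln\zeta)_N=-2(h+j)+o(1).
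\]
By (\ref{con}) and (\ref{est1}), $1-\E/W\le C(h+K)\le C(h+j)$. If $\E\le W/2$, this gives $h+j\ge c$. If $\E>W/2$, then $j\ge cK\ge c\zeta$. In both cases
\begin{equation}
(\ln\zeta)_N\le-c\min(1,\zeta)+o(1).
\end{equation}
At any fixed $N$, $\zeta$ is bounded uniformly in $T$ by condition (i). Hence $\zeta=o(1)$. It follows that $K$, $j$ and $D$ are $o(1)$ for $N\le L$.

Next we show that $h=o(1)$ in the same range. Fix a small $\delta>0$ and take $N$ so large that $D<\delta(1-\delta)/2$. By (\ref{hN}), once $h\le1/2$ it falls below $\delta$ within a bounded interval and stays there. While $h>1/2$, $S$ decays at least as fast as $e^{-N}$. But (\ref{est1}) and (\ref{slow}) give $S\ge c/\sqrt W\ge c/(1+N)$. So $h$ reaches $1/2$ within an interval whose length is independent of $T$, which proves the claim. Eq.~(\ref{con}) now gives $\E\simeq W$.

In the range $N\le L-\ln L$ we have $\theta=o(1)$. Moreover, $S$, $J$, $W$ and $\psi$ change by factors $1+o(1)$ over bounded intervals of $N$. By dominated convergence, using (\ref{slow}), we obtain $\int_0^rf\,dr'\simeq rf$ for $f=SW$, $J\psi^2$, $J\psi$ and $S\psi$. Eq.~(\ref{PP}) gives $P\simeq r^2SW$, and (\ref{int}) reduces to
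\begin{equation}
(\psi^2)_N\simeq\frac{2(M-K)\psi^2}{W}\simeq2,\qquad \Big(\frac1J\Big)_N\simeq\frac{\psi^2}{SW}\simeq\frac1{MS}.
\end{equation}
Together with $S\simeq\rho/\sqrt{2W}$, these integrate to
\begin{equation}\label{SJ}
\psi^2\simeq2N,\qquad S\simeq\frac{\rho}{2\sqrt{MN}},\qquad \frac1J\simeq\frac{4N^{3/2}}{3\rho\sqrt M}.
\end{equation}

It remains to treat $N\ge L-\ln L$. By (\ref{Nstar}), the integral of $1/(1+\theta)$ over this range is $O(\ln L)$. Hence (\ref{psi2}) gives $\psi^2\simeq2L$ throughout it. At the horizon, (\ref{e2}) gives $\E_h\le W_h$. Thus $S$ is squeezed between $\rho/\sqrt{2W_h}$ and its value at $N=L-\ln L$, and these are asymptotically equal. Finally, $(1/J)_N=2j/J\le C/[S(1+\theta)]$, so $1/J$ changes by $O(\sqrt L\ln L)=o(L^{3/2})$.

Therefore (\ref{SJ}) holds down to the horizon with $N$ replaced by $\bar N$. The formulas for $X=k_q^2S/J$ and $Y=SJ/k_q^2$ follow. Integrating (\ref{e1}) twice gives
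\[
U=4\pi T\int_0^r\frac{S_h}S\,dr'+r^2W(1+o(1)).
\]
The first term is $\simeq4\pi Tr$ for $N\ge L-\ln L$, and is negligible otherwise. This proves (\ref{ins}), and (\ref{ssig}) follows from (\ref{sigma}).

\paragraph{The case $S_0>0$.}
Now $K$ and $\E$ are bounded, and condition (ii) gives $\int_N^\infty h\,dN=\frac12\ln(S/S_h)=o(1)$. Eq.~(\ref{hN}) implies $h_N\ge-h$, and integrating it to the horizon bounds $D$:
\begin{equation}\label{Dint}
h\le\int_N^\infty h\,dN=o(1),\qquad \int_N^\infty D\,dN\le\int_N^\infty h\,dN=o(1).
\end{equation}
So $\psi$ and $\ln J$ change by $o(1)$ over bounded intervals, and each unit interval contains a point where $D=o(1)$.

At such a point with $N\le L$, Eq.~(\ref{con}) and the second equation of (\ref{int}) give
\[
W-\E-K\psi^2=o(W),\qquad K\psi^2=o(W).
\]
Hence $W$ is bounded. The third equation of (\ref{int}) then gives $(K-M)\psi=o(1)$, so $M\psi^2=K\psi^2+o(1)=o(1)$. We conclude that $\psi=o(1)$ for $N\le L$, and that $\E\simeq6$.

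By (\ref{est2}), (\ref{theta}) and (\ref{Nstar}), the variation of $\psi$ beyond $N=L+s$ tends to zero as $s\to\infty$, uniformly in $T$. Thus $\psi=o(1)$ down to the horizon, and (\ref{sigma}) diverges.

In the limiting solution, (\ref{PP}) gives $P'\simeq12S_0r$ and $U\simeq6r^2$. By monotonicity, $K$ tends to some $K_0\ge0$. Eq.~(\ref{e4}) becomes
\begin{equation}
\psi_{NN}-(1+o(1))\,\psi_N+\Big(\frac{M-K_0}6+o(1)\Big)\psi=0 .
\end{equation}
If $K_0<M$, both characteristic exponents have positive real part, and $|\psi|+|\psi_N|$ is unbounded for every non-zero solution. This contradicts $\psi\to0$ and (\ref{est2}), since $\lambda\ne0$. So $K_0\ge M$, which is the upper bound in (\ref{X0}). It is the irrelevance condition of \cite{DGq}, with the marginal case included.

For the lower bound, note that $\mu=\rho\int_0^\infty dr/S\le\rho/\sqrt{S_h}$, while $\rho^2\to12S_0^2$. Hence $S_0\ge\mu^2/12$. Also $X_0>S_0$, because $J<k_q^2$.

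Finally we bound $X=k_q^2S/J$ at non-zero temperature. Suppose that $J$ falls to $MS_h/2$ at some point $N_a$. Since $K_0\ge M$, we have $N_a\to\infty$ as $T\to0$. Beyond $N_a$ we have $MS-J\ge c$. In the third equation of (\ref{int}), write $\psi(r')=\psi(r)+[\psi(r')-\psi(r)]$. For $N_a\le N\le L$ this gives
\begin{equation}
|\psi(N)|\le C|\psi_N(N)|+C\int_0^\infty e^{-s}|\psi_N(N+s)|\,ds .
\end{equation}
By (\ref{Dint}), the integral of $\psi^2$ over this range is $o(1)$. The second equation of (\ref{int}) gives
\[
j\le\frac C{1+\theta}\int_0^\infty e^{-s}\psi^2(N+s)\,ds .
\]
Using (\ref{Nstar}) and $\psi=o(1)$ for $N>L$, we obtain $\int_{N_a}^\infty j\,dN=o(1)$. Hence $J_h\ge c$, and $X$ is bounded. This completes the proof of Theorem \ref{T1}.

\medskip
The slow decay (\ref{ssig}) accounts for the vanishing entropy and the absence of power laws seen in \cite{DGq,LLNWX}. Related throats are known in isotropic models. Horowitz and Roberts found scalars growing as $\sqrt{\ln(1/r)}$ in quadratic potentials, and also discussed the neutral case \cite{HR}. A slowly varying $AdS_2$ throat was recently obtained by an asymptotic expansion in \cite{Yun}. The feature of (\ref{ins}) that matters below is due to the lattice: the $x$ direction expands without bound although the area shrinks.

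\section{The instability of black holes with Q-lattice}

We can now determine the width of the unstable region. We set $k_+=0$ when there is no unstable mode.

\begin{theorem}\label{T2}
Assume (\ref{coup}), and consider a family with a zero temperature limit. If it is a metal, $k_+(T)$ is bounded as $T\to0$. If it is an insulator, let
\begin{equation}\label{kappa}
\kappa=\sqrt{\frac{2n-1+2\sqrt{n^2-g^2}}{3}} .
\end{equation}
Then for every $\epsilon>0$ there are $k_1$ and $T_1$ such that, for $T<T_1$, the black hole is
\begin{equation}
\begin{aligned}
&\text{unstable for all}\quad k_1\le k\le(1-\epsilon)\,\kappa k_q\ln(\mu/T),\\
&\text{stable for all}\quad k\ge(1+\epsilon)\,\kappa k_q\ln(\mu/T).
\end{aligned}
\end{equation}
\end{theorem}

\paragraph{Unstable modes of the insulator.}
By (\ref{ins}), the geometry near a point with $1\ll N\le L-\ln L$ is a throat with $\ell^{-2}=W\simeq2MN$. There $\E\ell^2\to1$ and $m^2\ell^2\to0$, so (\ref{Gamma}) tends to
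\begin{equation}\label{Gins}
\Gamma_\infty(p)=p+\frac14+\frac{g^2}{1+4p}-n,\qquad p=\frac{k^2}{XW}\simeq\frac{3k^2}{4k_q^2N^2}.
\end{equation}
The roots of $\Gamma_\infty$ satisfy $1+4p_\pm=2n\pm2\sqrt{n^2-g^2}$. By (\ref{coup}) they are distinct, and $p_+=3\kappa^2/4$ is positive.

Fix $p$ slightly below $p_+$, so that $\Gamma_\infty(p)<0$. For given $k$, centre the trial function (\ref{trial}) at $N=(k/k_q)\sqrt{3/(4p)}$. This point is arbitrarily deep if $k\ge k_1$ with $k_1$ large. If $k\le(1-\epsilon)\kappa k_qL$ and $p$ is close enough to $p_+$, it also satisfies $N\le(1-\epsilon/2)L$. The throat criterion then gives $H<0$.

\paragraph{Stability at larger wave numbers.}
We use the standard Hardy inequality
\begin{equation}\label{hardy}
\int wUu'^2\,dr\ \ge\ \int\Big(v'-\frac{v^2}{wU}\Big)u^2\,dr .
\end{equation}
It holds for $w>0$ whenever $vu^2$ vanishes at both ends, and follows by expanding $\int wU\,[u'+vu/(wU)]^2dr\ge0$. We apply it to $u=\phi$ with $w=S$, and to $u=\chi$ with $w=X/S$. We choose $v$ separately in three regions, divided at a small $r_1$ and a large $r_2$ that are independent of $T$.

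For $r\ge r_2$, take $v=\frac32r^3$ for $\phi$ and $v=0$ for $\chi$. The coefficient of $\phi^2$ is then at least $S(\frac94-\delta+m^2+k^2/X-n\E)$, where $\delta$ is small if $r_2$ is large. This is positive for large $k$, since $m^2>-9/4$ and $X\E$ is bounded in this region.

For $r_1\le r\le r_2$, let both functions $v$ interpolate with bounded derivatives. The background is uniformly regular here, and $(k\chi-gq\phi)^2\ge\frac12k^2\chi^2-g^2q^2\phi^2$. So the integrand is at least $(ck^2-C)(\phi^2+\chi^2)$, which is non-negative for large $k$.

For $r\le r_1$ in a metal, take $v=0$. Both $X$ and $\E$ are bounded by Theorem \ref{T1}, so the integrand is non-negative for $k\ge C$. This proves the statement for metals.

For $r\le r_1$ in an insulator, take $v=\frac12\int_0^rwW\,dr'$. For both weights, $wW$ is asymptotically a constant times a power of $\bar N$, so $v\simeq\frac12rwW$. Also $U\ge(1-o(1))r^2W$, including near the horizon. Thus, for any $\Lambda<1/4$, we can choose $r_1$ and $T_1$ so that $v'-v^2/(wU)\ge\Lambda wW$. With $p=k^2/(XW)$, minimizing pointwise over $\chi$ gives
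\begin{equation}
\Lambda\frac{XW}{S}\chi^2+\frac{(k\chi-gq\phi)^2}S\ \ge\ \frac{\Lambda}{p+\Lambda}\,g^2S\E\,\phi^2 .
\end{equation}
Since $\E\simeq W\to\infty$, the integrand of $H$ is bounded below by
\begin{equation}\label{last}
SW\Big[p+\Lambda+\frac{g^2\Lambda}{p+\Lambda}-n+o(1)\Big]\phi^2 .
\end{equation}
By (\ref{ins}), $XW\le\frac43k_q^2L^2(1+o(1))$. So $k\ge(1+\epsilon)\kappa k_qL$ implies $p\ge(1+\epsilon)p_+$ throughout this region. On that range $\Gamma_\infty$ is bounded below by a positive constant. Hence (\ref{last}) is non-negative when $\Lambda$ is close enough to $1/4$. This gives $H\ge0$ and completes the proof of Theorem \ref{T2} and of (\ref{main}).

\medskip
In the insulator, the dome therefore has an infinite tail, bounded by
\begin{equation}
T_c(k)=\mu\exp\Big[-(1+o(1))\frac{k}{\kappa k_q}\Big],\qquad k\to\infty .
\end{equation}
The exponent does not depend on the lattice amplitude or on either scalar mass. For the couplings (\ref{LWc}), $\kappa\approx1.906$. The tail arises because the local wave number $p$ decreases to zero along the throat, so every short wavelength is eventually carried into the unstable window. For modes along $y$ one replaces $X$ by $Y$ in (\ref{H}). Since $YW\to0$, there is no tail in that direction.

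In the metal, the throat criterion applies with $\ell^2=1/6$ and $\E\ell^2=1$. For the couplings (\ref{LWc}), all modes with
\begin{equation}\label{window}
0.566\lesssim\frac{k^2}{6X_0}\lesssim3.184
\end{equation}
are unstable at low enough temperature. AdS-RN has $X_0=\mu^2/12$. By (\ref{X0}), the lattice always makes this window wider. At fixed $k_q$ the window is largest when the lattice is marginal, $X_0=k_q^2/M$. For $M=2$ it is then $1.30\lesssim k/k_q\lesssim3.09$, whatever the value of $\lambda$.

The distinction between the two phases is sharpest for a heavy dilaton, $m^2>6n$. In a metal we have $\E\le\E_h\to6$. Every term of (\ref{H}) is then non-negative at low temperature, for all $k$. Theorem \ref{T2}, on the other hand, holds for arbitrarily large $m^2$. We conclude that \emph{for $m^2>6n$, the CDW instability is present as $T\to0$ if and only if the background is an insulator}. This gives a precise form to the suggestion in \cite{LW} that an insulating background assists the formation of a CDW.

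\section{Discussion}

We have shown that the CDW instability determines the phase of the Q-lattice exactly. The ratio $k_+/[k_q\ln(\mu/T)]$ has only two possible limits, zero in the metal and $\kappa$ in the insulator. The non-zero value follows from the ground state (\ref{ins}), which also gives the low temperature entropy and conductivity. In the axion model, the instability is suppressed at weak momentum relaxation but returns at strong relaxation, with the lower bound (\ref{axion}) on $T_{max}$.

The results have several limitations. We take the black hole families as given, and we have not proved that they exist or converge. The numerical solutions of \cite{DGq,LLNWX} support both types of limit. As in \cite{LW}, we treat the unbroken branch and only the perturbations $(\Phi,B)$. For $M>3/2$ the metal has a further instability in $\Psi$ itself \cite{DGq}, but our theorems also cover $M\le3/2$. The expansion parameter in the insulator is $1/\ln(\mu/T)$, so the asymptotic formulas need not be accurate at $T/\mu=0.001$. Finally, we have not derived the minimum of $T_{max}$ observed in \cite{LW}, nor settled the general conjecture made there about such minima. That minimum concerns the height of the dome, whereas our criterion concerns its width.

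Two questions seem natural. The first is how the tail emerges as the transition is approached from the insulating side, where the throat (\ref{ins}) may begin only at a very low scale. The second is the non-linear end point of the instability for $m^2>6n$, where the CDW is produced entirely by the lattice.

\end{document}
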